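\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\zr}{\zeta^{\mathrm{rep}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\phi}{\varphi}

\title[Where straightening is discontinuous]{Where straightening is discontinuous: Tricorn-like sets of real cubic polynomials}
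\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inou and Mukherjee proved that the straightening map from a Tricorn-like set of real cubic polynomials to the Tricorn is not continuous. We determine its discontinuities on every parabolic arc, up to a closed set of length zero. The map is discontinuous at almost every decorated parameter of the arc, and continuous at every undecorated one. The decorated parameters form finitely many intervals, which can be read off from the repelling \'Ecalle cylinder.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Tricorn $\mathcal M_2^*$ is the set of parameters $c$ for which $f_c(z)=\overline z^2+c$ has connected Julia set. Milnor \cite{Mi} observed small copies of it among the real cubic polynomials
$$g_\lambda(z)=-z^3-3a^2z+b,\qquad \lambda=(a,b),\ a>0,\ b\in\R.$$
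Inou and Mukherjee \cite{IM2} defined these copies as follows.

\begin{definition}[Tricorn-like Sets]
Let $\iota$ be complex conjugation. Suppose that $g_{\lambda_0}^{n}(ia_0)=-ia_0$, with $n\geq1$ minimal, and put $G_\lambda=\iota\circ g_\lambda^{n}$. The \emph{Tricorn-like set} $\cR$ consists of the $\lambda$ such that the rational lamination of $g_\lambda$ contains that of $g_{\lambda_0}$, and $G_\lambda$ has an anti-quadratic-like restriction whose filled Julia set $K_\lambda$ is the fiber of $ia$ for the latter lamination. The injective \emph{straightening map} $\chi:\cR\to\mathcal M_2^*$ sends $\lambda$ to the $c$ for which $f_c$ is hybrid equivalent to this restriction, with a fixed external marking.
\end{definition}

In contrast with the quadratic case \cite{DH}, the map $\chi$ is discontinuous at infinitely many parameters \cite[Theorem~1.1]{IM2}. The proof compares a wiggling umbilical cord with a landing one, at the root arc of a component of renormalized period three. For baby Tricorns in the Tricorn, Inou \cite{I1} had found discontinuity at all small non-zero heights on a particular root arc, and \cite{IM1} treats all baby multicorns of even degree. The paper \cite{IM1} also identifies a second obstruction, a mismatch of fixed point indices, and verifies it for some arcs of low period. See \cite{LLMM} for Schwarz reflections and \cite{I0} for complex families. Our aim is to describe the whole set of discontinuities of $\chi$.

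The boundary of a hyperbolic component of odd period of the Tricorn consists of three cusps and three \emph{parabolic arcs}. Each arc has a parametrization $c(t)$, $t\in\R$, by the \'Ecalle height of the critical value \cite{MNS}. A \emph{parabolic arc of $\cR$} is a non-empty preimage $\cC$ of such an arc; there are infinitely many. It has a parametrization $\lambda(t)$ with $\chi(\lambda(t))=c(t)$, and it lies on the boundary of a hyperbolic component $H$ of odd renormalized period. Adapting a term of \cite{HS,IM0}, we call $t$ \emph{decorated} if $\lambda(t)$ is a limit of points of $\cR\setminus\overline H$.

\begin{theorem}[Locus of Discontinuity]\label{main}
Let $\cC$ be any parabolic arc of any Tricorn-like set $\cR$, and let $D\subset\R$ be its set of decorated heights.
\begin{enumerate}
\item A height $t$ is in $D$ if and only if, in the repelling \'Ecalle cylinder of $g_{\lambda(t)}$, the circle at height $t$ meets the projection of $K_{\lambda(t)}$. The set $D$ is a finite union of non-degenerate closed intervals, and it contains all $t$ with $|t|$ large.
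\item The map $\chi$ is continuous at $\lambda(t)$ for every $t\notin D$.
\item The map $\chi$ is discontinuous at $\lambda(t)$ for every $t\in D$ outside a closed set of measure zero.
\end{enumerate}
\end{theorem}

Thus the discontinuities contain intervals of every root and co-root arc, of every period. Off the parabolic arcs, a standard argument shows that $\chi$ is continuous at $\lambda$ unless $f_{\chi(\lambda)}$ has an invariant line field on its Julia set (Lemma~\ref{off}).

Part (3) follows from a finer statement. Let $\tau(t)$ be the holomorphic fixed point index of the parabolic cycle of $g_{\lambda(t)}$. It is real, and it equals $1$ only on a discrete set.

\begin{theorem}[Two Kinds of Discontinuity]\label{kinds}
For every parabolic arc of $\cR$ the following hold.
\begin{enumerate}
\item The set $D\cap\{\tau<1\}$ contains an interval. For all $t$ in this set outside a closed set of measure zero, even the restriction of $\chi$ to Misiurewicz parameters has no limit at $\lambda(t)$.
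\item For all $t$ with $\tau(t)>1$ outside a discrete subset of $\R$, the map $\chi$ is discontinuous at $\lambda(t)$.
\end{enumerate}
\end{theorem}

In particular, the discontinuity cannot be repaired: no continuous map on a neighborhood of a parabolic arc in $\cR$ agrees with $\chi$ at the Misiurewicz parameters. We do not know whether the exceptional set in Theorem~\ref{main} is always countable, or whether it is ever non-empty.

The paper is organized as follows. Section~\ref{arcs} describes the dynamics along and near an arc. Section~\ref{deco} studies limits of Misiurewicz parameters by parabolic implosion, and proves parts (1) and (2) of Theorem~\ref{main}. It uses the contraction principle of Thurston \cite{DH2}, which Epstein \cite{E} extended to maps such as horn maps. In Section~\ref{rigid} we show that a failure of Theorem~\ref{kinds}(1) would make a conjugacy of Julia sets preserve a foliation, and that this is impossible. Section~\ref{index} proves, with canonical heights, that the index obstruction of \cite{IM1} is present on every arc.

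\section{Parabolic Arcs in Tricorn-like Sets}\label{arcs}

\textbf{Conventions.} Exponents on maps denote iteration. We write $J_\lambda=\partial K_\lambda$, while $K(g)$ and $J(g)$ refer to the whole cubic polynomial. Conjugacies between renormalizations preserve orientation and external markings. The family $f_c$ is called the \emph{model}, and its objects carry a tilde.

\subsection{Renormalizations and Their Limits}

We use three standard facts.

\smallskip
\noindent\textbf{(R1)} Near any point of $\cR$, the maps $G_\lambda$ have a continuous family of anti-quadratic-like restrictions. There $\cR$ is the set where the filled Julia set is connected, and these restrictions define $\chi$. For $n>1$ the center is primitive \cite[\S2.2]{IM2}, and this is the puzzle construction of \cite[\S3]{SW}; see also \cite{IK}. That puzzle persists under perturbation, because its vertices avoid the small Julia sets. For $n=1$ one thickens the puzzle cut out by the real axis \cite[\S2.3]{IM2}.

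\smallskip
\noindent\textbf{(R2)} Let $\lambda_j\to\lambda$ in $\cR$. The hybrid conjugacies can be chosen uniformly quasiconformal near $K_\lambda$. Along a subsequence, $\chi(\lambda_j)\to c_*$ and they converge to a quasiconformal conjugacy $\phi$ from $G_\lambda$ to $f_{c_*}$. If $\overline\partial\phi=0$ almost everywhere on $K_\lambda$, then $c_*=\chi(\lambda)$. See \cite[Chapter~II]{DH} and \cite{IM1}.

\smallskip
\noindent\textbf{(R3)} Let $\Phi$ be a quasiconformal conjugacy from $f_c$ to $f_{c'}$ near their connected filled Julia sets. Replacing $\Phi$ outside $K(f_c)$ by the composition of B\"ottcher maps gives a global quasiconformal conjugacy \cite[Chapter~I]{DH}. The two maps are equivariantly homotopic relative to $K(f_c)$, along hyperbolic geodesics of bounded length. In particular, conjugacies are unique on Julia sets. Multiplying the Beltrami coefficient of the global conjugacy by $r\in[0,1]$ joins $c$ to $c'$ through conjugate maps. So if $c$ is on a parabolic arc, then $c'$ is on the same arc.

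\smallskip
The next lemma is essentially known; compare \cite{I1,LLMM}.

\begin{lemma}[Continuity Off the Arcs]\label{off}
If $c=\chi(\lambda)$ is on no parabolic arc, and $f_c$ has no invariant line field on its Julia set, then $\chi$ is continuous at $\lambda$.
\end{lemma}
\begin{proof}
Apply (R2). If $c$ is hyperbolic, every compact subset of $\Int K_\lambda$ lies in $K_{\lambda_j}$ for large $j$. So $\phi$ is conformal on $\Int K_\lambda$, and $J_\lambda$ has zero area. Otherwise, a bounded periodic Fatou component of $f_c^2$ is a Siegel disk meeting no critical orbit, or a parabolic basin whose cycle attracts just one critical grand orbit. Neither supports a deformation \cite{MS}. So the path in (R3) from $c$ to $c_*$ is constant.
\end{proof}

\subsection{\'Ecalle Cylinders Along an Arc}

Suppose that $\chi(\lambda)=c(t)$ lies on an arc of odd period $k$. Put
$$A=G_\lambda^k,\qquad P=A^2=g_\lambda^{2nk},\qquad v=G_\lambda(ia),\qquad \gamma(\zeta)=\overline\zeta+\tfrac12 .$$
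In the model, $\tilde A=f_c^k$, $\tilde P=f_c^{2k}$ and $\tilde v=c$. The degrees of $P$ and $\tilde P$ are $d=9^{nk}$ and $\tilde d=4^k$.

Let $U$ be the Fatou component containing $v$, and $p\in\partial U$ its parabolic point. This point has one petal. No other periodic bounded Fatou component has $p$ on its boundary, since otherwise such components would form a closed chain. The Julia sets contain no critical point, are locally connected and have zero area. Bounded Fatou components are Jordan domains.

Near $p$, the set $J(g)$ lies in a thin sector, and both branches of $\partial U$ enter this sector. Since the preimages of $p$ are dense in $J_\lambda$, we obtain:

\smallskip
\noindent\textbf{(N)} No regular $C^1$ arc through $p$ lies in $J(g)$. No relatively open part of $J_\lambda$ lies in a regular $C^1$ curve, or in a level set of a non-constant harmonic function.

\smallskip
Let $\psi:U\to\C$ be the attracting Fatou coordinate with $\psi\circ A=\gamma\circ\psi$ and $\psi(v)=it$. Let $\zr$ be the entire extension of an inverse repelling coordinate, with $\zr\circ\gamma=A\circ\zr$. The map $\psi$ is a covering over the complement of $\{it,\gamma(it)\}+\Z$. Modulo $1$, it extends to a $g$-invariant map $\Pi:\Int K(g)\to\C/\Z$.

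The \emph{horn map} $h=\Pi\circ\zr$ is defined on an open subset of $\C/\Z$, which omits the projection of the basin of infinity. It commutes with $\gamma$, and it is a covering over the complement of $\{it,\gamma(it)\}$ \cite{E}, \cite[Proposition~4]{BE}. Let $\cD^\pm$ be the components of its domain at the ends $\pm i\infty$. They are disjoint punctured disks, exchanged by $\gamma$, and they come from $U$. At the upper end, $h(\zeta)-\zeta$ has a finite limit, and
\begin{equation}\label{drift}
\im\bigl(h(\zeta)-\zeta\bigr)\longrightarrow \pi(\tau-1),
\end{equation}
where $\tau\in\R$ is the index of $P$ at $p$ \cite[\S2]{IM0}. Let $\cK,\cJ\subset\C/\Z$ be the projections of the parts of $K_\lambda,J_\lambda$ in a small repelling petal. Then $\cJ=\partial\cK$ is compact and contains $\partial\cD^\pm$. All of this applies to the model, with $f_c^2$ in place of $g$.

Start now from a parameter of height $t_0$. The shear
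$$\ell_t(\zeta)=\zeta+i(t-t_0)\cos(2\pi\re\zeta)$$
commutes with $\gamma$ and sends $it_0$ to $it$. Pull its Beltrami coefficient back by $\Pi$, and extend it by zero. The result is invariant under $g$ and $\iota$. Integrating it gives a real-analytic family $\lambda(t)\in\cR$, $t\in\R$, with $\chi(\lambda(t))=c(t)$. As $\chi$ is injective, this is the whole arc $\cC$. We fix $\cC$ from now on, and index objects by $t$.

The deformation induces quasiconformal maps $\xi_t$ of the repelling cylinder, with $h_t\circ\xi_t=\ell_t\circ h_{t_0}$. We normalize the repelling coordinates real-analytically in $t$. Then $h_t(\zeta)$ is real-analytic in $(t,\zeta)$, and $\xi_t(\zeta)$ and $\partial_t\xi_t(\zeta)$ are jointly continuous. The conjugacies identify all the sets $\cJ_t$ and $\tilde\cJ_{\tilde t}$ with one space, whose points we call \emph{labels}. A label $x$ has positions $\xi_t(x)\in\cJ_t$ and $\tilde\xi_{\tilde t}(x)\in\tilde\cJ_{\tilde t}$.

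\begin{remark}
Every arc of the Tricorn of period $k\geq3$ has a non-empty preimage. Indeed, $\chi(\cR)$ contains all hyperbolic parameters \cite[\S2.3]{IM2}. Approach the arc from its component of period $k$. By (R2) and (R3), it suffices that the preimages accumulate in $\cR$. For $n>1$, the set $\cR$ is compact. For $n=1$, a map in $\overline\cR\setminus\cR$ has a real parabolic fixed point of $g^2$ of multiplier $1$ \cite[\S2.3]{IM2}. Its cycle attracts both critical points. So this map is not a limit of maps with attracting cycles of period $2k$.
\end{remark}

For the model, the next statement is \cite[Proposition~3.7]{HS}.

\begin{lemma}[Growth of the Index]\label{growth}
We have $\tau(t)\to+\infty$ as $|t|\to\infty$. In particular, $\{\tau=1\}$ is discrete.
\end{lemma}
\begin{proof}
For $t\neq0$, the inverse $\beta$ of $\psi$ on the attracting petal extends to the strip $|\im\zeta|<|t|$. The $A$-invariant curve $\beta(\R)$ lands backwards at a fixed point $q\in\partial U$ of $A$. If $q=p$, it closes up to a Jordan curve with interior in $U$. As $A$ exchanges the two sides of this curve near $p$, a punctured neighborhood of $p$ would lie in $U$, which is absurd.

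So $q$ is repelling, with real multiplier $\rho>1$ under $P$. The strip modulo $\Z$ is an annulus of modulus $2|t|$, embedded in $\C^*/\langle\rho\rangle$ around a generator corresponding to $\rho$. Hence $\log\rho\leq\pi/|t|$. The indices of the finite fixed points of $P$ sum to zero, and repelling ones have real part less than $1/2$. Therefore $2nk\,\tau\geq(\rho-1)^{-1}-d/2$. Finally, $\tau$ is real-analytic.
\end{proof}

\subsection{The Two Sides of an Arc}

For $\lambda$ near $\lambda(t)$, the point $p$ splits into two fixed points of $P_\lambda$, with multipliers $\rho_1,\rho_2$. Put $\delta(\lambda)=(\rho_1-\rho_2)^2$. This function is real-analytic, and vanishes exactly when the two points coincide. It is positive when $A_\lambda$ fixes each point, and negative when $A_\lambda$ exchanges them. As $\lambda\to\lambda(t)$ with $\delta\ne0$,
\begin{equation}\label{indexsum}
\frac1{1-\rho_1}+\frac1{1-\rho_2}\longrightarrow\tau(t).
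\end{equation}

\begin{lemma}[The Hyperbolic Side]\label{side}
The differential of $\delta$ at $\lambda(t)$ is non-zero. Near $\lambda(t)$ we have $\cC=\{\delta=0\}$ and $\overline H=\{\delta\geq0\}\subset\cR$, and the restriction of $\chi$ to $\overline H$ is continuous at $\lambda(t)$.
\end{lemma}
\begin{proof}
For the first claim we use a classical argument; compare \cite{BT}. Let $M=2nk$, $z_j=g^j(p)$ and $e_j=(g^{M-j})'(z_j)$. Up to a non-zero factor, the derivative of $\delta$ along a variation $\dot g$ is $\sum_{j=0}^{M-1}e_{j+1}\dot g(z_j)$. The complexified variations are all the affine functions.

Suppose that this derivative always vanishes, and put $R(z)=\sum_{j=0}^{M-1} e_j/(z-z_j)$. Taking $\dot g(z)=g'(z)/(\omega-z)$ shows that $R$ vanishes at each critical point $\omega$. So the push-forward $g_*(R\,dz^2)$ has no pole at the critical values. Its coefficient has the same poles and residues as $R$, and vanishes at infinity. Thus $g_*(R\,dz^2)=R\,dz^2$. On a large disk $V$, this gives the contradiction $\int_V|R|\leq\int_{g^{-1}V}|R|<\int_V|R|$.

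Hence $\{\delta=0\}$ is a smooth curve, and locally it is $\cC$. If $\delta>0$, one multiplier lies in $(0,1)$ by \eqref{indexsum}. By (R1), these parameters lie in a hyperbolic component $H\subset\cR$. If $\delta<0$, all fixed points of $A_\lambda$ are repelling, so $\lambda\notin\overline H$.

Let $\lambda_j\to\lambda(t)$ with $\delta\geq0$. In a coordinate sending the non-repelling fixed point to infinity, $P_{\lambda_j}$ reads $u\mapsto u/\rho_j+\rho_j^{-2}+O(1/u)$ uniformly, with $0<\rho_j\leq1$. So a fixed right half-plane is forward invariant. It follows that each compact subset of $\Int K_{\lambda(t)}$ lies in $K_{\lambda_j}$ for large $j$. Now (R2) gives continuity, as in Lemma~\ref{off}. (For multicorns, this is proved in \cite{IM1}.)
\end{proof}

On the side $\{\delta<0\}$ we have $\rho_2=\overline{\rho_1}$, and there are perturbed Fatou coordinates \cite{Do,Sh}. They can be chosen to conjugate $A_\lambda$ to $\gamma$, so the transit through the gate is a real translation \cite[\S4]{HS}, \cite[\S2]{IM0}. This gives the following statement, also valid for the model.

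\smallskip
\noindent\textbf{(I)} Locally on $\{\delta<0\}$ there is a continuous real function $\sigma$, tending to $-\infty$ as $\delta\uparrow0$, with this property. If $\lambda_j\to\lambda(t)$ and $N_j+\sigma(\lambda_j)\to s$ for integers $N_j$, then
$$P_{\lambda_j}^{N_j}\longrightarrow\zr_t(\psi_t+s)\quad\text{locally uniformly on }U_t.$$
We then write $\lambda_j\to(s,t)\in\R/\Z\times\R$. The translation by $s$ is determined by orbits near $p$: an orbit entering a sufficiently small neighborhood of $p$ in the attracting class $\zeta$ crosses the gate, and leaves in a repelling class tending to $\zeta+s$.

\smallskip
If $\tau(t)>1$, then $|\rho_1|<1$ by \eqref{indexsum}. In this case all nearby parameters with $\delta<0$ are hyperbolic and belong to $\cR$.

\section{Decorated Parameters}\label{deco}

\subsection{Contacts and Transversality}

Put $w_1(s,t)=s+it$. As long as $w_j\in\cD_t^+\cup\cD_t^-$, put $w_{j+1}(s,t)=h_t(w_j)+s$. By (I), these points record the successive passages of the critical orbit through the gate.

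\begin{definition}[Contacts]
A pair $(s,t)$ is a \emph{contact} of level $m$ with label $x$ if $w_m(s,t)$ is defined and equals $\xi_t(x)$. Contacts of the model are defined in the same way.
\end{definition}

Given a contact of level $m$, put $T=h_t+s$ and $X=\{w_j,\gamma w_j:1\le j\leq m\}$. The points $w_j$ and $\gamma w_j$ reach $\cJ_t$ after exactly $m-j$ steps, so $X$ has $2m$ elements. It contains the critical values of $T$, and the image of each of its points where $T$ is defined.

Let $Q(X)$ be the space of integrable holomorphic quadratic differentials on $(\C/\Z)\setminus X$. Its elements are the sums $\sum_{w\in X}r_w\cot\pi(\zeta-w)\,d\zeta^2$ with $\sum r_w=0$. The covering property shows that $T_*$ maps $Q(X)$ to itself. As the domain of $T$ omits an open set,
\begin{equation}\label{contract}
\|T_*q\|_{L^1}<\|q\|_{L^1}\qquad\text{for }q\neq0.
\end{equation}

\begin{lemma}[Transversality]\label{trans}
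Let $(s_0,t_0)$ be a contact of level $m$ with label $x_0$, for either family. Identify labels with points of $\cJ_{t_0}$. For each label $x$ near $x_0$, there is a unique contact $(s(x),t(x))$ of level $m$ with label $x$ near $(s_0,t_0)$. It depends continuously on $x$, and for some $\alpha\neq0$,
\begin{equation}\label{expansion}
t(x)=t_0+\im\bigl(\alpha(x-x_0)\bigr)+o(|x-x_0|).
\end{equation}
\end{lemma}
\begin{proof}
We show that $F(s,t)=w_m(s,t)-\xi_t(x_0)$ has invertible differential at $(s_0,t_0)$. Let $(\dot s,\dot t)$ be in its kernel, and let dots denote derivatives in this direction. Put $Y=X-s_0$. The point $y=w-s$ has velocity $\dot y=\dot w-\dot s$.

Take $q\in Q(X)$ and let $q'=h_*q\in Q(Y)$. We have $\overline\partial\dot\xi=h^*(\overline\partial\dot\ell)$ on the domain of $h$, and $\overline\partial\dot\xi=0$ elsewhere. Pairing with $q$ and applying Stokes' formula gives
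\begin{equation}\label{stokes}
\sum_{w\in X}\Res_w(q)\,\dot\xi(w)=\sum_{y\in Y}\Res_y(q')\,\dot\ell(y).
\end{equation}

Let $w$ be $w_j$ or $\gamma w_j$ with $j<m$, and let $y=h(w)$. This is not a critical value of $h$, so $\Res_y(q')=\Res_w(q)/h'(w)$. Differentiating $h_t\circ\xi_t=\ell_t\circ h$ gives $\dot y-\dot\ell(y)=h'(w)(\dot w-\dot\xi(w))$. Hence
$$\Res_w(q)\bigl(\dot w-\dot\xi(w)\bigr)=\Res_y(q')\bigl(\dot y-\dot\ell(y)\bigr).$$
At the remaining two points of $X$ we have $\dot w=\dot\xi(w)$, by the kernel condition. At the remaining two points of $Y$, which are $it_0$ and $\gamma(it_0)$, we have $\dot y=\dot\ell(y)$. Adding these identities to \eqref{stokes}, and using that residues sum to zero, we get
$$\Theta(q)=\Theta(T_*q),\qquad\text{where }\ \Theta(q)=\sum_{w\in X}\Res_w(q)\,\dot w.$$

The space $Q(X)$ has finite dimension, so \eqref{contract} gives $\Theta=0$. Thus all points of $X$ have the same velocity. The velocities of $w_1$ and $\gamma w_1$ are $\dot s\pm i\dot t$, so $\dot t=0$. Then $\dot s=\dot w_m=\dot\xi(x_0)=0$.

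The implicit function theorem, with $x$ as a continuous parameter, now gives $(s(x),t(x))$. Since $\partial_t\xi_t(x)$ is continuous, the increment $e=(s(x)-s_0,t(x)-t_0)$ satisfies $DF\cdot e+o(|e|)=x-x_0$. This gives \eqref{expansion}.
\end{proof}

\subsection{Straightening of Contacts}

\begin{lemma}[Realization]\label{real}
For every contact $(s_0,t_0)$ of the cubic family, there are Misiurewicz parameters $\lambda_j\in\cR$ with $\lambda_j\to(s_0,t_0)$.
\end{lemma}
\begin{proof}
Labels of iterated preimages of repelling periodic points are dense. By Lemma~\ref{trans} and a diagonal argument, we may assume that the label $x$ is of this kind. Lift $s_0$ to a very negative real number, and lift the $w_j$ to $\C$. Then all the points $\zr_{t_0}(w_j)$ lie in a small repelling petal. The last of them has a continuation $z(\lambda)$, preperiodic to a repelling cycle. By the proof of Lemma~\ref{trans},
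$$F_1(s,t)=\zr_t(w_m(s,t))-z(\lambda(t))$$
has a non-degenerate zero at $(s_0,t_0)$. Let $\Omega$ be a small square centered there, containing no other zero.

By Lemma~\ref{side}, we can extend $t$ so that $(\delta,t)$ is a topological chart near $\lambda(t_0)$. Put $\Xi_N=(N+\sigma,t)$ on a small rectangle in $\{\delta<0\}$ along the arc. For large $N$, the first coordinate is large on the side opposite to the arc, and tends to $-\infty$ at the arc. So $\Xi_N$ has degree $\pm1$ over $\Omega$.

Applying (I) $m$ times shows that, on $\Xi_N^{-1}(\overline\Omega)$, the difference between $P_\lambda^{mN}(v_\lambda)-z(\lambda)$ and $F_1\circ\Xi_N$ tends uniformly to zero. Hence the former has a zero $\lambda_N$, and $\Xi_N(\lambda_N)\to(s_0,t_0)$. The critical orbit of $G_{\lambda_N}$ stays close to $K_{\lambda(t_0)}$ and falls on a repelling cycle. By (R1), $\lambda_N\in\cR$.
\end{proof}

\begin{lemma}[Straightened Contacts]\label{straight}
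For every contact $(s,t)$ of the cubic family, there is a contact $(\tilde s,\tilde t)$ of the model, with the same level and label, such that $\chi(\lambda_j)\to(\tilde s,\tilde t)$ whenever $\lambda_j\to(s,t)$ in $\cR$. The family of Lemma~\ref{trans} through $(s,t)$ is sent in this way to the family through $(\tilde s,\tilde t)$.
\end{lemma}
\begin{proof}
Pass to a subsequence as in (R2). By (R3), the limit of $c_j=\chi(\lambda_j)$ is some $c(\tilde t)$. The map $\tilde A_{c_j}$ exchanges the two fixed points near $\tilde p$. So we may assume that $c_j\to(\tilde s,\tilde t)$.

The limit conjugacy $\phi$ induces maps $\phi^{\rm att},\phi^{\rm rep}$ of the two cylinders. They intertwine the horn maps on $\Int\cK_t$, and $\phi^{\rm att}(it)=i\tilde t$. By the last sentence of (I),
$$\phi^{\rm rep}(\zeta+s)=\phi^{\rm att}(\zeta)+\tilde s.$$
Hence $\phi^{\rm rep}(w_j)=\tilde w_j$ for all $j\le m$, and $(\tilde s,\tilde t)$ is a contact with the same level and label.

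Let two sequences give model contacts $(\tilde s_1,\tilde t_1)$ and $(\tilde s_2,\tilde t_2)$, with conjugacies $\phi_1,\phi_2$. Put $\Phi=\phi_2\circ\phi_1^{-1}$, and let $T,X$ belong to the first model contact. For a Beltrami coefficient $\mu$ on the cylinder, extend $T^*\mu$ by zero. As in Thurston's theorem \cite{DH2}, the map $\mu\mapsto T^*\mu$ descends to a holomorphic self-map of the Teichm\"uller space of $(\C/\Z)\setminus X$. Indeed, at every $\mu$ its derivative is dual to the push-forward by the deformed map, and so it kills infinitesimally trivial directions. The argument for \eqref{contract} applies to each deformed map. So the self-map strictly contracts the Teichm\"uller metric, and the base point is its only fixed point.

Let $\mu$ be the coefficient of $\Phi^{\rm rep}$. It is $T$-invariant on the domain of $T$. The modification of $\Phi$ in (R3) therefore induces a map with coefficient $T^*\mu$, homotopic to $\Phi^{\rm rep}$ relative to $X$. So the class of $\mu$ is fixed, and $\Phi^{\rm rep}$ agrees on $X$ with a translation. Comparing $\tilde w_1-\gamma\tilde w_1$ gives $\tilde t_1=\tilde t_2$. The points $\tilde w_m$ then coincide, since they have the same label. Hence the translation is trivial, and $\tilde s_1=\tilde s_2$.

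Finally, Lemma~\ref{real} and a diagonal argument show that $(\tilde s,\tilde t)$ varies continuously with the contact $(s,t)$. The last claim follows from the uniqueness in Lemma~\ref{trans}.
\end{proof}

\subsection{The Decorated Part of an Arc}

Let $S_t=\R/\Z+it$.

\begin{lemma}[Existence of Contacts]\label{exist}
\begin{enumerate}
\item If $S_t\subset\Int\cK_t$, then $t\neq0$ and $\{\pm\im\zeta\geq|t|\}\subset\cD_t^\pm$.
\item If $S_t$ meets $\cK_t$ and $\tau(t)<1$, there is a contact of height $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $P$-invariant curve $\zr(\R+it)$ lies in a Fatou component with $p$ on its boundary, hence in $U$. Complete its backward end to a Jordan curve in $U\cup\{p\}$ that returns to $p$ along the attracting axis. The interior of this curve lies in $U$. So one of the half-cylinders bounded by $S_t$ lies in $\cD^+$ or $\cD^-$. As $\gamma$ exchanges these disjoint sets, the claim follows.

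(2) Suppose that there is no contact of height $t$. Then (1) applies. We treat $t>0$; for $t<0$, replace each $w_j$ by $\gamma w_j$.

We first claim that every essential loop in $\cD^+$ contains a point where $\im h\geq t$. Otherwise $\im h<y$ on the loop, for some $y\in(0,t)$. Add the upper end to $\cD^+$. The component of $\{\im h>y\}$ containing this end is then relatively compact in $\cD^+\cup\{+i\infty\}$. It maps properly onto $\{\im\zeta>y\}\cup\{+i\infty\}$, with degree one, because the end is its own only preimage and is simple. So $\zr\circ h^{-1}$ extends the inverse $\beta$ of $\psi$ on the attracting petal to $\{\im\zeta>y\}$. By symmetry, $\beta$ extends to $\{\im\zeta<-y\}$. It also extends to the strip $|\im\zeta|<t$. These extensions define a bounded non-constant entire function, a contradiction.

Now let $s$ be complex. We show by induction that $w_m(s,t)\in\cD^+$ whenever $\im s\geq0$. For $m=1$ this is (1). If it holds up to $m$, then $w_m-ms$ is a bounded periodic holomorphic function. In particular, $w_m(\R/\Z,t)$ is an essential loop. By the claim and (1), the loop $w_{m+1}(\R/\Z,t)$ meets $\cD^+$. It avoids $\cJ_t$, so it lies in $\cD^+$. Since $\cD^+\cup\{+i\infty\}$ is simply connected, the argument principle in the coordinates $e^{2\pi is}$ and $e^{2\pi i\zeta}$ completes the induction.

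By \eqref{drift} and the mean value property,
$$\int_0^1\im w_m(s,t)\,ds=t+(m-1)\pi(\tau(t)-1).$$
The right side tends to $-\infty$, whereas $\im\zeta$ is bounded below on $\cD^+$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
Part (2) follows from Lemma~\ref{side}. Suppose that $t\in D$. Then $\lambda_j\to(s,t)$ for some $s$ and some $\lambda_j\in\cR$. The critical orbits stay in $K_{\lambda_j}$, and these sets accumulate only on $K_{\lambda(t)}$. By (I), $s+it\in\cK_t$.

Conversely, suppose that $S_t$ meets $\cK_t$. If $\tau(t)>1$, then $t\in D$ by the end of Section~\ref{arcs}. If $\tau(t)<1$, or if $S_t$ meets $\cJ_t$, then $t\in D$ by Lemmas~\ref{exist} and~\ref{real}. In the remaining case $S_t\subset\Int\cK_t$, which is an open condition on $t$. As $\{\tau=1\}$ is discrete and $D$ is closed, again $t\in D$. By Lemma~\ref{growth}, $D$ contains all $t$ with $|t|$ large.

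Let $D_1$ be the set of heights of contacts of level one. By the above, $\partial D\subset D_1\subset D$. Lemma~\ref{real} shows that there is no contact where $\tau>1$. So the set $\{(x,t):\im\xi_t(x)=t\}$ is compact. By Lemma~\ref{trans}, it is locally a graph over the locally connected space of labels. Thus it has finitely many components, and by (N) the height is constant on none of them. Therefore $D_1$ is a finite union of non-degenerate closed intervals, and so is $D$.
\end{proof}

For large $|t|$ we have $S_t\subset\Int\cK_t$. By Lemma~\ref{exist}(1), the function $\im\xi_t(x)-t$ therefore changes sign, for each label $x$. So $D_1$ is non-empty. Since $\tau\le1$ on $D_1$, the set $D\cap\{\tau<1\}$ contains an interval.

\section{Conjugacies That Preserve a Foliation}\label{rigid}

Fix any heights $t$ and $\tilde t$. Let $J=J_{\lambda(t)}$ and $\tilde J=J(f_{c(\tilde t)})$, and let $\phi:J\to\tilde J$ be the conjugacy.

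\begin{definition}[Matched Functions]
Let $u$ be harmonic on an open set $B$ meeting $J$, and let $\tilde u$ be harmonic near $\phi(J\cap B)$. Assume that neither has a critical point. The pair $(u,\tilde u)$ is \emph{matched} if $\tilde u\circ\phi$ is constant on $J\cap\{u=e\}$ for a dense set of levels $e\in\R$.
\end{definition}

\begin{lemma}[Limits]\label{limits}
Let $u,\tilde u$ be harmonic functions as above. Let $u_j,\tilde u_j$ be continuous functions on $J\cap B$, converging locally uniformly to $u$ and $\tilde u\circ\phi$. Suppose that $\tilde u_j$ is constant on $\{u_j=e\}$ for all $e\in E_j$, where the distance from each real number to $E_j$ tends to zero. Then $\tilde u\circ\phi$ is constant on $J\cap\{u=e\}$ for all but countably many $e$.
\end{lemma}
\begin{proof}
Only countably many $e$ are local extreme values of $u|_{J\cap B}$. For any other $e$, take $y_1,y_2\in J$ of level $e$, with small connected neighborhoods $N_1,N_2$ in $J$. For large $j$, both sets $u_j(N_i)$ contain a fixed interval around $e$, and hence a common point of $E_j$. So $\tilde u_j(N_1)$ meets $\tilde u_j(N_2)$. Let $j\to\infty$, and then shrink the $N_i$.
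\end{proof}

The next proof uses Poincar\'e functions in the manner of Eremenko and van Strien \cite{ES}. Its last step replaces an appeal to the extension theorem of Inou \cite{I2}.

\begin{proposition}[No Matched Pairs]\label{nomatch}
There is no matched pair.
\end{proposition}
\begin{proof}
Suppose that there is one. Choose a repelling fixed point $q\in J$ of $P$, of multiplier $\rho$. Let $\Lambda$ be the entire function with $\Lambda(\rho z)=P(\Lambda(z))$, $\Lambda(0)=q$ and $\Lambda'(0)=1$. Let $\hat J$ be the $\rho$-invariant set that agrees with $\Lambda^{-1}(J)$ near $0$. At each point of $\hat J$, the map $\Lambda$ is locally conformal and identifies $\hat J$ with $J$. Define $\tilde\rho$ and $\tilde\Lambda$ at $\phi(q)$ in the same way. Then $\phi$ lifts to an injective map $\hat\phi$ on $\hat J$, with $\hat\phi(\rho z)=\tilde\rho\,\hat\phi(z)$. We also speak of matched pairs for $\hat\phi$.

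\smallskip
\noindent\textbf{Step 1: linear pairs.} Let $\Gamma$ be the set of pairs $(\alpha,\tilde\alpha)$ of unit complex numbers such that $(\im\alpha z,\im\tilde\alpha z)$ is matched on all of $\hat J$. It is closed by Lemma~\ref{limits}.

Choose $j\to\infty$ so that the arguments of $\rho^j$ and $\tilde\rho^j$ tend to $0$. Rescale a matched pair near $0$ by $\rho^{-j}$ and $\tilde\rho^{-j}$. Lemma~\ref{limits} shows that its normalized linear parts belong to $\Gamma$. Since the preimages of $q$ are dense in $J$, we can move the given pair to $q$ by the dynamics. So $\Gamma$ is non-empty.

For $z\in\hat J$ with $\Lambda(z)=q$, let $\kappa$ be the germ with $\kappa(0)=z$ and $\Lambda\circ\kappa=\Lambda$. The corresponding model germ satisfies $\tilde\kappa\circ\hat\phi=\hat\phi\circ\kappa$. Composing a linear pair with $(\kappa,\tilde\kappa)$ gives a matched pair near $0$. Hence $\Gamma$ is invariant under the closed subgroup $\Sigma$ of the torus generated by the pairs $(\arg\kappa'(0),\arg\tilde\kappa'(0))$.

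\smallskip
\noindent\textbf{Step 2: the first projection of $\Sigma$ is onto.} Otherwise $\arg\Lambda'$ takes finitely many values on $\hat J\cap\Lambda^{-1}(q)$. Take a germ $\kappa$ as above with $\kappa(0)\neq0$. If $w\in\hat J$ is near $0$ and $P^j(\Lambda(w))=q$, then
$$\kappa'(w)=\Lambda'(\rho^jw)/\Lambda'(\rho^j\kappa(w)).$$
Such points $w$ are dense, so $\arg\kappa'$ is constant on $\hat J$ near $0$. By (N), $\kappa$ is affine. The map $z\mapsto\rho\kappa(z/\rho)$ also preserves $\Lambda$, and has the same linear part. So $\Lambda$ has the period $\omega=(\rho-1)\kappa(0)\neq0$.

Let $\Gr$ be the Green function of $g$. Since $\Gr\circ P=d\cdot\Gr$, all the numbers $\omega\rho^{-j}$ are periods of $\Gr\circ\Lambda$. Its closed group of periods therefore contains a line. So $\Lambda^{-1}(J(g))$ is a union of parallel lines. At a point of $\hat J$ over $p$, this contradicts (N).

\smallskip
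\noindent\textbf{Step 3: $\hat\phi$ is a similarity.} By Step 2, there are $(\alpha,\tilde\alpha)\in\Gamma$ and integers $m\neq0$, $\tilde m$ such that $(\alpha e^{im\theta},\tilde\alpha e^{i\tilde m\theta})\in\Gamma$ for all $\theta$. Take distinct $z,w\in\hat J$ and small connected neighborhoods of them in $\hat J$. By (N), for some direction close to that of $z-w$, an interval of parallel lines meets both neighborhoods. Applying the matching condition to one of these lines, and shrinking the neighborhoods, we obtain
\begin{equation}\label{angles}
m\arg\bigl(\hat\phi(z)-\hat\phi(w)\bigr)\equiv\tilde m\arg(z-w)+\mathrm{const}\pmod\pi,
\end{equation}
with a constant independent of $z,w$. Property (N) for the model gives $\tilde m\neq0$.

Fix distinct $w_1,w_2\in\hat J$. Choose $z_0\in\hat J$ off the line through them, with $\hat\phi(z_0)$ off the line through their images. The two angles $\arg(z-w_i)$ are local coordinates at $z_0$, and likewise in the image. By \eqref{angles}, $\hat\phi$ agrees near $z_0$ with a smooth local diffeomorphism. Transporting this by the dynamics, we find that $\hat\phi$ agrees near $0$ with a local diffeomorphism $R$.

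For $z\in\hat J$ and large $j$, we have $\hat\phi(z)=\tilde\rho^jR(\rho^{-j}z)$. This forces $|\rho|=|\tilde\rho|$. Along the sequence of Step 1, it gives $\hat\phi=L$ on $\hat J$, where $L=DR(0)$. Now \eqref{angles} shows that
$$\frac{d}{d\theta}\arg L(e^{i\theta})=\frac{\det L}{|L(e^{i\theta})|^2}$$
is constant on an interval. So $L$ is conformal or anti-conformal.

\smallskip
\noindent\textbf{Step 4: comparison of degrees.} By Step 3 and the dynamics, $\phi^{-1}$ extends conformally near every point of $\tilde J$, or anti-conformally near every point. As $\tilde J$ is perfect, these extensions glue to an injective map $\eta$ near $\tilde J$, with $\eta\circ\tilde P=P\circ\eta$. It takes an attracting petal into $U$, and so takes the inner side of $\partial\tilde U$ to the inner side of $\partial U$. Since $\phi$ preserves the orientations of the boundaries of bounded Fatou components, $\eta$ is conformal and preserves all their inner sides. As $\eta$ is open, $\Gr\circ\eta$ is positive at points of the basin of infinity of $\tilde P$ arbitrarily close to $\tilde J$.

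Work in the B\"ottcher coordinate $w$ of $\tilde P$, on an annulus $1<|w|<1+\varepsilon$. If $\omega^{\tilde d^j}=1$, then $P^j(\eta(\omega w))=P^j(\eta(w))$ near the unit circle, and hence on the whole annulus. Therefore $\Gr\circ\eta$ is a function $\mathsf g(r)$ of $r=\log|w|$ alone. This function is convex, tends to $0$ at $0$, and is affine wherever it is positive. It is positive at arbitrarily small $r$, so it is a non-zero linear function. But $\mathsf g(\tilde dr)=d\,\mathsf g(r)$ for small $r$. Thus $4^k=9^{nk}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kinds}, part (1)]
The first assertion was proved at the end of Section~\ref{deco}. Let $E$ be the set of $t\in D\cap\{\tau<1\}$ such that the restriction of $\chi$ to Misiurewicz parameters has a limit at $\lambda(t)$. By Lemmas~\ref{real} and~\ref{straight}, all contacts of a given height in $E$ have the same straightened height.

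Suppose that $\overline E$ has positive measure. Contacts with a given level and label are isolated. So only countably many contacts have a label coming from an iterated preimage of the parabolic cycle. Choose a density point $t_0$ of $\overline E$ that is not the height of any of these, with $\tau(t_0)<1$. By Lemma~\ref{exist}, there is a contact of height $t_0$. Let $\tilde t_0$ be its straightened height, and take $\phi:J\to\tilde J$ for the heights $t_0,\tilde t_0$.

Represent the label by a point $z_0\in J$ in the repelling petal. Near $z_0$, regard the heights $t(\cdot)$ and $\tilde t(\cdot)$ of Lemmas~\ref{trans} and~\ref{straight} as functions on $J$. They satisfy expansions of the form \eqref{expansion}, in $z-z_0$ and in $\phi(z)-\phi(z_0)$ respectively, with coefficients $\alpha,\tilde\alpha\ne0$.

The $P$-orbit of $z_0$ accumulates at a point $y_0\in J$ outside the parabolic cycle. A small disk $B$ around $y_0$ avoids the postcritical set. So there are inverse branches $\beta_j$ on $B$ of iterates of $P$, with $\beta_j(y_j)=z_0$, $y_j\to y_0$ and $r_j=|\beta_j'(y_0)|\to0$. After shrinking $B$, we have corresponding model branches $\tilde\beta_j$, with $\tilde\beta_j\circ\phi=\phi\circ\beta_j$ and $\tilde r_j=|\tilde\beta_j'(\phi(y_0))|\to0$. By Koebe's theorem, along a subsequence,
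$$(\beta_j-z_0)/r_j\to\Psi,\qquad(\tilde\beta_j-\phi(z_0))/\tilde r_j\to\tilde\Psi,$$
with $\Psi,\tilde\Psi$ univalent. Hence, locally uniformly on $J\cap B$,
$$u_j=\frac{t\circ\beta_j-t_0}{r_j}\to\im(\alpha\Psi),\qquad
\tilde u_j=\frac{\tilde t\circ\beta_j-\tilde t_0}{\tilde r_j}\to\im(\tilde\alpha\tilde\Psi)\circ\phi.$$

The function $\tilde u_j$ is constant on $\{u_j=e\}$ for each $e\in E_j=(E-t_0)/r_j$. As $t_0$ is a density point of $\overline E$, the sets $E_j$ satisfy the hypothesis of Lemma~\ref{limits}. So $(\im\alpha\Psi,\im\tilde\alpha\tilde\Psi)$ is matched, contradicting Proposition~\ref{nomatch}.
\end{proof}

\section{Comparing Fixed Point Indices}\label{index}

It remains to treat the heights with $\tau>1$. We use canonical heights, following the method of unlikely intersections of Baker and DeMarco \cite{BD}.

Let $Y$ be a smooth irreducible affine curve over a number field. Let $P_y$ be an algebraic family of polynomials of constant degree at least two over $Y$, with a regular marked point $v(y)$. Assume that the family is not isotrivial and that $v$ is not persistently preperiodic. The function $\hh(y)=\hat h_{P_y}(v(y))$ on $Y(\overline\Q)$ is non-negative, and vanishes exactly where $v(y)$ is preperiodic. By \cite[Corollary~2]{FG}, a positive multiple of $\hh$ is the height of a continuous semipositive adelic metric on an ample line bundle on the completion of $Y$, with arithmetic self-intersection zero. Two such functions $\hh_1,\hh_2$ have the following properties.

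\smallskip
\noindent\textbf{(H1)} $\hh_1\leq C\hh_2+C$ for some constant $C$.

\noindent\textbf{(H2)} If both tend to zero along a sequence of distinct points, they are proportional.

\smallskip
The first follows from ampleness. For the second, normalize the metrized bundles $\overline L_1,\overline L_2$ to have equal degrees. Zhang's inequality \cite{Z} gives $(\overline L_1+\overline L_2)^2\leq0$, and therefore $(\overline L_1-\overline L_2)^2\geq0$. By the arithmetic Hodge index theorem \cite{YZ}, a multiple of $\overline L_1-\overline L_2$ comes from the base field. So the normalized heights differ by a constant, which must be zero.

\begin{proposition}[The Indices Differ]\label{differ}
The functions $\tau$ and $\tilde\tau$ are not identical.
\end{proposition}
\begin{proof}
Suppose that they are. We complexify the two arcs, using complex parameters $(a,b)$ for the cubics and the family $(z^2+b_1)^2+b_2$ for $f_c^2$. The points $v^+=v$ and $v^-=A(v)$ extend to postcritical points depending polynomially on the parameters:
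$$v^+=g^n(-ia),\qquad v^-=g^{n(k+1)}(ia).$$
In the model, $\tilde v^+=b_2$, and $\tilde v^-$ is the image of $0$ under $(k+1)/2$ iterates of the quartic. In both families, every critical orbit contains one of the two marked points.

Start at height $1$. For $\re u>0$, let $m_u$ be the homeomorphism equal to $x+iy\mapsto x+iuy$ for $|y|\leq1$, and to a translation on each complementary half-plane. Pull back its Beltrami coefficient by $\Pi$ and by $\tilde\Pi$. In the model the result is invariant under $z\mapsto-z$, so the deformed quartics remain even. We obtain holomorphic families of cubics and quartics with a parabolic point. For real $u$ they are $g_{\lambda(u)}$ and $f_{c(u)}^2$. Hence their indices agree for all $u$.

In each family, the equations $P(p)=p$ and $P'(p)=1$ define an algebraic curve over $\Q$, on which the index $2P'''(p)/(3P''(p)^2)$ is a rational function. The index is non-constant along our deformations, by Lemma~\ref{growth}. So the pairs of deformed maps, with their parabolic points, lie on a closed irreducible affine curve $Y$ over a number field. The two families over $Y$ are not isotrivial, and the marked points are not persistently preperiodic.

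In either deformation, the Fatou coordinates of $v^+$ and $v^-$ are $iu$ and $\frac12-iu$. Since $|m_u-\mathrm{id}|\leq|u-1|$, the inverse Fatou coordinate is defined on $\{\re\zeta>C+|u-1|\}$. It takes values in the filled Julia set, so it is uniformly bounded.

Fix $N\in\Z$, and let $u\to-i(2N+1)/4$. The difference of the two Fatou coordinates tends to $N$. The parameters stay in compact connectedness loci, so they accumulate at a point $y_N\in Y$. By Cauchy's estimate, for large $M$ this point satisfies
\begin{equation}\label{relation}
P^M(v^+)=P^{M+N}(v^-),\qquad\tilde P^M(\tilde v^+)=\tilde P^{M+N}(\tilde v^-).
\end{equation}
Both polynomials at $y_N$ have a parabolic cycle, and hence an infinite critical orbit. By \eqref{relation}, none of the four marked points is preperiodic there. Thus the $y_N$ are distinct. They are algebraic, because \eqref{relation} does not hold identically on $Y$.

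Pass to the normalization of $Y$, and let $\hh^\pm,\tilde\hh^\pm$ be the heights of the four marked points. They are positive at $y_N$, and
$$\hh^+(y_N)=d^N\hh^-(y_N),\qquad\tilde\hh^+(y_N)=\tilde d^N\tilde\hh^-(y_N).$$
By (H1), both $\hh^-(y_N)$ and $\tilde\hh^-(y_N)$ tend to zero as $N\to+\infty$. So $\hh^-=C_-\tilde\hh^-$ by (H2). Letting $N\to-\infty$ gives $\hh^+=C_+\tilde\hh^+$ in the same way. Therefore $(d/\tilde d)^N=C_+/C_-$ for every $N$. This is impossible, as $9^{nk}\neq4^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kinds}, part (2)]
This step is the argument of \cite{IM1}. Let $\tau(t)>1$, and let $\lambda_j\to\lambda(t)$ with $\delta(\lambda_j)<0$. For large $j$, the parameter $\lambda_j$ is in $\cR$, and the two fixed points near $p$ are attracting. Straightening preserves their multipliers. If $\chi(\lambda_j)\to c(t)$, then \eqref{indexsum} in both families gives $\tau(t)=\tilde\tau(t)$. By Proposition~\ref{differ} and real-analyticity, this equation has a discrete set of solutions.
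\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
A height in $D$ at which $\chi$ is continuous lies in $\{\tau=1\}$, or in one of the two exceptional sets of Theorem~\ref{kinds}. The union of these three sets is closed and has measure zero.
\end{proof}

\end{document}
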